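\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}
\title{The Case-Crossover Design Without the Rare Outcome Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The case-crossover design estimates the effect of a transient treatment from cases alone. Shahn, Hern\'an and Robins showed that its Mantel-Haenszel estimator is approximately consistent for a causal hazard ratio $\beta$ if the outcome is rare at every level of its unmeasured causes, and that it can be biased in either direction otherwise. We remove the rare outcome assumption for treatments that are stationary within levels of the baseline confounders. When no case is lost to the look back window, we find the exact range of the bias at every level of risk. In particular, the limit of the estimator then always lies between $1$ and $\beta^2$. We next construct a history-matched estimator that is consistent as the window grows, however common the outcome. It also accommodates heterogeneous and delayed effects. For Markov treatments and a constant transient effect, its error with $H$ cases, window length $W$ and individual risks at most $\epsilon\le1$ is of order $H^{-1/2}+\epsilon/W$, with no mixing condition. No case-only estimator has a better worst-case rate.
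\end{abstract}

\section{Introduction}

A case-crossover study (Maclure, 1991) compares each case's treatment at the time of the outcome with the same person's treatment at earlier times. It needs no data on non-cases, and it is meant to remove confounding by fixed characteristics. In a well known application, Mittleman et al.\ (1993) estimated that heavy exertion multiplies the immediate risk of myocardial infarction (MI) by 5.9.

Earlier authors have studied bias from time trends in treatment (Suissa, 1995; Greenland, 1996), from the choice of control times (Lumley and Levy, 2000), and from serial dependence of treatments (Vines and Farrington, 2001; Kubota et al., 2021). Self-controlled designs that use time after the outcome (Farrington, 1995; Denz et al., 2026) avoid some of these problems. We consider outcomes that end follow-up.

The closest work is that of Shahn, Hern\'an and Robins (2023), henceforth SHR, who gave the design a counterfactual foundation. Their Theorem 1 states that the Mantel-Haenszel estimator converges to $\beta\tau$, where $\beta$ is a constant causal hazard ratio, and that $\tau\approx1$ under further conditions. One condition is that the outcome be rare at every level of its unmeasured causes. As they stress, this is implausible: MI is rare in the population but need not be rare in a person who has just formed a clot. Their simulations with $\beta=2$ give limits of 2.8 and 1.84. Their theorem does not say how large this bias can be, or whether another analysis could remove it.

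Here we answer both questions for treatments that are stationary given the baseline confounders. The key fact is that each subject is a case at most once. Survival can strongly distort the treatment histories of those who fail at one particular time. After summing over failure times, however, the distortion is bounded, and so is its total dependence on all past treatments. A bounded total, spread over many control times, has little effect on their average.

In Section 2 we describe the cohort and the estimators, and in Section 3 the estimand. In Section 4 we give sharp bounds on $\tau$ and show that a history-matched estimator is consistent without a rare outcome, a constant effect, or a transient effect. In Section 5 we determine the order of the error that every analysis with a finite window must incur. In Section 6 we conclude. Proofs are in the appendices. The practical message is that bias from strong common causes of the outcome can be bounded, and can be made small by collecting longer treatment histories.

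\section{Data Generating Process}

\subsection{Notation}

Independent, identically distributed subjects are followed at times $0,\dots,T$. Let $K$ be the time of the outcome, with $K=\infty$ if it does not occur by $T$. Let $V$ denote unobserved baseline confounders and $\bar U_T$ unobserved causes of the outcome that neither affect nor are affected by treatment. Put $Z=(V,\bar U_T)$.

Let $A_t\in\{0,1\}$ be the treatment that the subject would take at time $t$ if still free of the outcome. We index $A=(A_t)$ by all integers, although only finitely many values up to time $K$ are observed. The history as seen from time $k$ is $A^{[k]}=(A_{k+t})_{t\le0}$. Thus in a history $a=(a_t)_{t\le0}$ the current treatment is $a_0$.

Given $Z$, the path $A$ has a law $P_V$ that depends only on $V$. We write $E_V$ for integration over $A$ under this law. The hazard is
\begin{equation}\label{model}
P(K=k\mid K\ge k,Z,A)=\lambda_k(Z,A^{[k]}),\qquad 0\le k\le T.
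\end{equation}
This is the factorization given by the causal graph of SHR, except that we also allow past treatments to affect the hazard. We write $\lambda_k^1$ and $\lambda_k^0$ for the hazard with the current treatment set to 1 and to 0. Under consistency and sequential exchangeability, which we assume throughout as SHR do, these are counterfactual hazards. The unknown propensity score is
\[
\pi_t=P_V(A_t=1\mid A_s,\ s<t).
\]

\subsection{The Case-Crossover Design}

The investigator chooses a look back time $W$. As in SHR, a case is eligible if the event $\cE=\{W<K\le T\}$ occurs. We observe $(A_{K-W},\dots,A_K)$ for $H$ independent eligible cases, and $\mathbb P_H$ denotes the average over them. The share of cases lost to the window is
\[
\eta=P(K\le W\mid K\le T).
\]
If incidence is steady, $\eta$ is about $W/T$. If treatment records begin at least $W+1$ periods before subjects become at risk, $\eta=0$.

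For distinct lags $c_1,\dots,c_m\in\{1,\dots,W\}$, the Mantel-Haenszel estimator is
\[
\widehat{IRR}_{MH}=\frac{\mathbb P_H\sum_l\one\{A_K=1,A_{K-c_l}=0\}}{\mathbb P_H\sum_l\one\{A_K=0,A_{K-c_l}=1\}}.
\]
As $H\to\infty$ it converges in probability to $\psi=p_{10}/p_{01}$, where
\[
p_{ij}=\frac1m\sum_{l=1}^mP(\cE,\ A_K=i,\ A_{K-c_l}=j\mid K\le T).
\]

We also study a \emph{history-matched estimator}. Choose a matching depth $d\ge1$ and a Lipschitz weight function $w:[0,1]\to(0,\infty)$, and take $m=\lfloor(W-d)/2\rfloor\ge1$. The estimator is computed as follows.
\begin{itemize}
\item Let $X_t=(A_{t-d},\dots,A_{t-1})$ be the pattern preceding time $t$. The \emph{matches} of $t$ are the times $s\in\{t-m,\dots,t-1\}$ in the same subject with $X_s=X_t$. Let $N_t$ be their number and $\hat\pi_t$ the fraction of them that are treated.
\item Form residuals, giving less weight to times with few matches:
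\[
e_t=u_t\,w(\hat\pi_t)(A_t-\hat\pi_t),\qquad u_t=\min(1,4^dN_t/m),
\]
with $e_t=0$ if $N_t=0$. Contrast each residual with earlier ones: $\phi_t=e_t-m^{-1}\sum_{j=1}^me_{t-j}$.
\item Set
\begin{equation}\label{hm}
\hat\rho=\hat D_1/\hat D_0,\qquad \hat D_1=\mathbb P_H\{A_K\phi_K\},\qquad \hat D_0=-\mathbb P_H\{(1-A_K)\phi_K\}.
\end{equation}
\end{itemize}
Replacing $e_t$ by $A_t$ turns (\ref{hm}) into the Mantel-Haenszel estimator with lags $1,\dots,m$. The new estimator therefore applies the usual comparison to the unpredictable part of treatment. In the MI example, it asks whether the patient exercised more just before the MI than on other occasions that followed the same recent pattern of exercise.

The ingredients have precedents. Maclure (1991) used a subject's usual frequency of exposure as the control, and Mittleman, Maclure and Robins (1995) studied the precision gained from many control times. Estimation from propensity residuals follows Robins, Mark and Newey (1992). Prediction of a stationary sequence by pattern matching follows Ornstein (1978) and Morvai, Yakowitz and Algoet (1997).

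\section{The Estimand}

SHR consider a trial that randomizes treatment at time $k$ only, among subjects still at risk. Its relative risk is $\rho_k=E(\lambda_k^1\mid K\ge k)/E(\lambda_k^0\mid K\ge k)$. We pool these trials and allow weights:
\[
\rho_w=\frac{D_1}{D_0},\qquad D_i=\frac1{P(\cE)}\sum_{k=W+1}^TE\big[\one\{K\ge k\}\,w(\pi_k)\pi_k(1-\pi_k)\,\lambda_k^i\big].
\]
If the hazard ratio is a constant $\beta$, then $\rho_w=\beta$ for every $w$, and we can take $w\equiv1$. If effects vary and $\delta\le\pi_t\le1-\delta$ for a known $\delta>0$, we can take $w(p)=1/\max\{p(1-p),\delta(1-\delta)\}$. The weights then cancel, and $\rho_w$ is the relative risk $\rho$ of the pooled trials. It equals the common value of the $\rho_k$ whenever they have one.

\section{The Limits of the Estimators When the Outcome Is Not Rare}

\subsection{Assumptions}

Our assumption on treatment is
\begin{equation}\label{stat}
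\textbf{Stationarity: } A\text{ is stationary under }P_v\text{ for every }v.
\end{equation}
The frequency and the serial dependence of treatment can vary arbitrarily with $V$. Assumption (\ref{stat}) replaces the conditions of no time trends and no time-modified confounding in SHR. It is stronger than those conditions, which are averaged over $V$. Section 5.2 shows that the averaged conditions give no bound at all when the outcome is common.

For the outcome we use, in different combinations, the following:
\begin{align}
&\textbf{Bounded Effects: } \sup_a\lambda_k(z,a)\le B\inf_a\lambda_k(z,a)\text{ for all }k,z;\label{bdd}\\
&\textbf{Constant Transient Effect: } \lambda_k(z,a)=\beta^{a_0}\lambda_k^0(z)\text{ for all }k,z,a;\label{const}\\
&\textbf{Risk at Most $\epsilon$: } \prod_{k=0}^T\{1-\sup_a\lambda_k(z,a)\}\ge1-\epsilon\text{ for all }z.\label{risk}
\end{align}
Assumption (\ref{const}), with $\beta>0$, combines the transient hazards and constant hazard ratio assumptions of SHR. It implies (\ref{bdd}) with $B$ equal to
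\[
b=\max(\beta,1/\beta).
\]
Assumption (\ref{bdd}) alone allows effects that are delayed, cumulative, and different across subjects and times. For small $\epsilon$, (\ref{risk}) is the rare outcome assumption of SHR.\footnote{Display (7) of their arXiv version bounds the survival product above by $\epsilon$. Their text and proof use the form given here.} For $\epsilon=1$ it is no restriction, and \emph{every theorem below includes $\epsilon=1$}.

\subsection{The limit of the Mantel-Haenszel estimator}

Define
\[
\Gamma=\Gamma(b,\epsilon)=\frac{b\{1-(1-\epsilon)^{1/b}\}}{\epsilon},\qquad 0<\epsilon\le1.
\]
This function is nondecreasing in $\epsilon$. It is $1+(1-1/b)\epsilon/2+O(\epsilon^2)$ for small $\epsilon$ and equals $b$ at $\epsilon=1$. The following theorem is proved in Appendix 1.

\begin{theorem}
Assume (\ref{stat}), (\ref{const}), (\ref{risk}) and $p_{10},p_{01}>0$. Write the limit of $\widehat{IRR}_{MH}$ as $\psi=\beta\tau$.

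(i) The bias factor satisfies
\[
\tau-1\le(\Gamma-1)\Big(1+\frac{\eta}{p_{01}}\Big),\qquad \frac1\tau-1\le(\Gamma-1)\Big(1+\frac{\eta}{p_{10}}\Big).
\]
In particular, if $\eta=0$ then $1/\Gamma\le\tau\le\Gamma$, and $\psi$ lies between $1$ and $\beta^2$ whatever the risk.

(ii) Fix any $\beta$, $\epsilon$, $W$ and lags. Over all cohorts satisfying the assumptions with $\eta=0$ and any $T$, the infimum of $\tau$ is $1/\Gamma$ and the supremum is $\Gamma$. This remains true if we require $0<\pi_t<1$.

(iii) If treatments at different times are independent given $V$, then for any $\eta$,
\[
\beta=\frac{p_{10}+\kappa}{p_{01}+\kappa}\quad\text{for some}\quad 0\le\kappa\le\frac{\epsilon\,\bar q(1-\bar q)}{m}\le\frac1{4m},
\]
where $\bar q=P(A_K=1\mid K\le T)$.
\end{theorem}

Thus, when $\eta=0$, common causes of the outcome can at most double the log hazard ratio or reduce it to zero. They cannot reverse its sign. A limit of 5.9 would imply $\beta\ge\sqrt{5.9}>2.4$, however strong the effect of clots.

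Part (iii) gives a simple sensitivity analysis. Add a quarter of the total number of cases to both discordant counts and recompute the ratio. (The total includes early cases, counted at the same sampling rate.) In large samples $\beta$ lies between this value and the usual estimate. The counts grow with $m$ while the amount added does not, so additional control times reduce the bound on the bias. A single control time gives the same limit if its lag is drawn uniformly from $c_1,\dots,c_m$ for each case.

To illustrate, take the first simulation of SHR. Treatments are fair coin flips, $\beta=2$, and a clot raises the untreated hazard from 0 to 0.45 for two periods. Ignore repeated clots and the ends of follow-up. Each clot then yields $0.894375$ cases, with $\bar q=2/3$. The two discordant counts per clot are $0.34875$ and $0.12375$ at lag one, and $0.298125$ and $0.1490625$ at each longer lag. With $\epsilon=1$, part (iii) gives the interval $[1.70,2.82]$ from lag one alone and $[1.97,2.03]$ from lags $1,\dots,24$.

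By part (ii), extra control times do not suffice when treatments are serially dependent. This is the reason for matching on history.

\subsection{The limit of the history-matched estimator}

Let $\tilde D_i=E\hat D_i$. For a fixed window, $\hat\rho$ converges to $\tilde D_1/\tilde D_0$ provided $\tilde D_0\ne0$. Define
\begin{gather*}
\gamma_d(v)=E_v\big|\pi_0-P_v(A_0=1\mid X_0)\big|,\qquad J=E\{\pi_K(1-\pi_K)\mid\cE\},\\
\Delta=E\{\gamma_d(V)^{1/2}\mid K\le T\}+2^{-d}+4^dm^{-1/2}.
\end{gather*}
By martingale convergence, $\gamma_d(v)\to0$ as $d\to\infty$ for every $v$. The quantity $J$ measures overlap. It is zero only if the treatment of each case at the time of the outcome is determined by $V$ and past treatments. The following theorem is proved in Appendix 2. The constant $C_w$ depends only on $w$.

\begin{theorem}
Assume Stationarity (\ref{stat}) and Bounded Effects (\ref{bdd}).

(i) For $i=0,1$, $\ |\tilde D_i-D_i|\le C_wB\Delta/(1-\eta)$.

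(ii) Consider a sequence of studies in which $B$, $w$ and the law of $(V,A)$ are fixed, while $T$, the law of $\bar U_T$ given $V$, and the hazards vary arbitrarily. Suppose that $P(\cE)$ and $J$ are bounded away from zero. (For $J$ this is automatic if $0<\pi_0<1$ almost surely.) If $H\to\infty$, $d\to\infty$ and $16^d/W\to0$, then
\[
\hat\rho-\rho_w\overset{p}{\to}0.
\]

(iii) If (\ref{const}) and (\ref{risk}) also hold, then
\[
|\tilde D_1-\beta\tilde D_0|\le C_w\,b^2(b-1)\,\epsilon\,\Delta/(1-\eta).
\]
\end{theorem}

Part (ii) dispenses with three assumptions of SHR: the rare outcome, the constant hazard ratio and transient hazards. It needs no model or mixing condition for treatment. The lower bound on $P(\cE)$ corresponds to their requirement that cases form a nonvanishing fraction of the cohort. With the second choice of $w$ in Section 3, the target is the trial estimand $\rho$, so the heterogeneity bias analyzed by SHR is also removed. Remark 1 in Appendix 2 extends part (ii) to treatments with a daily cycle, as in the MI example.

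The bound in part (iii) is a product. It is small if the effect is weak, or the outcome is rare, or the window is long enough to make $\Delta$ small. Under the null it is exactly zero for every window. The new estimator thus keeps the main robustness property of the usual one.

\section{Analysis of the Remaining Bias}

\subsection{The best possible accuracy with a finite window}

Could a different estimator be exactly consistent with a fixed window? We show that none can, and find the best rate.

Fix $B>1$ and $0<\iota<1/4$. Let $\cM$ be the set of cohorts that satisfy (\ref{stat}), (\ref{const}) and (\ref{risk}) with $1/B\le\beta\le B$, $\eta\le1/2$ and $J\ge\iota$. Let $\cM_d$ be the subset in which $A$ is a Markov chain of order at most $d$ given $V$. The transition probabilities are unknown and can depend on $V$ in any way. They may equal 0 or 1, and the chain may be periodic, reducible or arbitrarily slow to mix. In the next theorem, proved in Appendix 3, our two estimators are truncated to $[1/B,B]$ and set to 1 if their denominator is not positive.

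\begin{theorem}
Let $d\ge1$. There are positive constants $c,C,W_0$, depending only on $(d,B,\iota)$, such that the following hold for all $H\ge1$, $0<\epsilon\le1$ and $T>W\ge W_0$. The infima are over all estimators based on $(K,A_{K-W},\dots,A_K)$ from $H$ eligible cases.

(i) For Markov treatments,
\[
c\Big(\frac1{\sqrt H}+\frac\epsilon W\Big)\le\inf_{\tilde\beta}\sup_{\cM_d}E|\tilde\beta-\beta|\le C\Big(\frac1{\sqrt H}+\frac\epsilon W\Big).
\]
The history-matched estimator with depth $d$ and $w\equiv1$ attains the upper bound. The lower bound holds even if the incidence at every time is known and the cases' treatments are observed back to time 0.

(ii) For general stationary treatments,
\[
c\Big(\frac1{\sqrt H}+\epsilon\Big)\le\inf_{\tilde\beta}\sup_{\cM}E|\tilde\beta-\beta|\le C\Big(\frac1{\sqrt H}+\epsilon\Big).
\]
The Mantel-Haenszel estimator attains the upper bound.
\end{theorem}

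For Markov treatments, then, uniformly consistent estimation is possible exactly when $H\to\infty$ and $\epsilon/W\to0$. A long window substitutes for a rare outcome, and a window of order $\sqrt H$ gives the parametric rate even at $\epsilon=1$. Part (ii) shows that the convergence in Theorem 2(ii), which is uniform over hazards, cannot also be uniform over all treatment laws.

\subsection{The roles of stationarity and bounded effects}

The averaged conditions of SHR cannot replace (\ref{stat}). Take $W=m=c_1=1$, $T=3$ and $\beta=1$. Let two equally common types have treatments $(A_0,\dots,A_3)=(0,0,0,1)$ and $(1,1,1,0)$. Give both the same positive hazard at time 3, give the second type hazard $h<1$ at time 2, and set all other hazards to zero. At each time the two discordant patterns are equally likely in the population, and the difference of their type-specific probabilities is uncorrelated with the hazard. So conditions (8) and (9) of SHR hold, and $\eta=0$. Yet $\psi=1/(1-h)$, which is unbounded even under the null.

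Nor can (\ref{bdd}) be dropped from Theorem 2(ii). Let treatments be fair coin flips. Let the hazard be $2^{-1-A_{k-W}-\dots-A_{k-1}}$ when $k$ is a positive multiple of $W+1$, and zero otherwise. There is no immediate effect, and $P(\cE)\ge1/2$ for large $T$. The possible case windows are disjoint. Among cases, the treatments in the window are therefore independent, with odds $1/2$ at control times and odds 1 at the case time. The same data arise from a cohort with treatment odds $1/2$ and $\beta=2$ in which each subject is at risk at just one time. No estimator based on the window is consistent in both.

\section{Discussion}

We have replaced the approximation $\tau\approx1$ by bounds that cover every level of risk and are sharp when no case is lost to the window. We have also shown that the rare outcome assumption can be exchanged for longer treatment histories, and found the optimal rate of exchange for Markov treatments.

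With short histories, practitioners can report the usual estimate together with the bounds of Theorem 1. With long histories, such as dispensing records or activity monitors provide, they can spread the control times widely and match on recent treatment.

These results have limits. They do not address time trends in treatment or post-baseline confounding. The term involving $\eta$ in Theorem 1(i) is not claimed to be sharp. Theorem 3 determines rates only, and its upper constant, which covers all chains of order $d$, is far too large for numerical use. Its lower bounds use cohorts with some early cases, and we have not determined the minimax rate under the further restriction $\eta=0$.

\section*{Appendix 1: Proof of Theorem 1}

Throughout the appendices, $R(z)=P(K\le T\mid Z=z)$. For $h_0,\dots,h_T\in[0,1]$ we use
\begin{equation}\label{tele}
\sum_kh_k\prod_{j<k}(1-h_j)=1-\prod_k(1-h_k),\qquad
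\sum_{s<k}h_sh_k\prod_{j<k,\,j\ne s}(1-h_j)\le\Big\{1-\prod_k(1-h_k)\Big\}^2.
\end{equation}
The first sum telescopes. The inequality follows by applying that identity to the sum over $k>s$ and then to the sum over $s$.

Exchanging the treatment labels inverts $\beta$ and $\tau$ and exchanges $p_{10}$ with $p_{01}$. So we may assume $\beta\ge1$.

\medskip
(i) Fix $Z$. For $i=0,1$ put
\[
s_k^i=\lambda_k^0\prod_{j<k}(1-\beta^i\lambda_j^0),\qquad R_i=1-\prod_k(1-\beta^i\lambda_k^0).
\]
Then $s_k^1\le s_k^0$, $\sum_ks_k^0=R_0$ and $\sum_ks_k^1=R_1/\beta$. Bernoulli's inequality gives $(1-R_0)^\beta\ge1-R_1$. The function $x\mapsto1-(1-x)^{1/\beta}$ is convex and vanishes at zero, and $R_1\le\epsilon$. Hence $R_0\le\Gamma R_1/\beta$, and
\begin{equation}\label{gap}
\sum_{k>W}(s_k^0-s_k^1)\le R_0-R_1/\beta\le(\Gamma-1)\sum_{k=0}^Ts_k^1.
\end{equation}
By stationarity,
\[
\zeta(V)=\frac1m\sum_lP_V(A_k=1,A_{k-c_l}=0)=\frac1m\sum_lP_V(A_k=0,A_{k-c_l}=1)
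\]
is well defined and does not depend on $k$. Along any treatment path, the probability of survival lies between its always treated and never treated values. So for every $k$ and $i=0,1$,
\begin{equation}\label{sandwich}
\zeta s_k^1\le\frac{\beta^{-i}}m\sum_lP(K=k,A_k=i,A_{k-c_l}=1-i\mid Z)\le\zeta s_k^0.
\end{equation}
Sum over $k>W$, average over $Z$ and use (\ref{gap}). This gives
\[
|p_{10}/\beta-p_{01}|\le(\Gamma-1)\,\frac{E(\zeta\sum_{k=0}^Ts_k^1)}{P(K\le T)}.
\]
By the left inequality in (\ref{sandwich}), summed over all $k$, the fraction on the right is at most both $p_{01}+\eta$ and $(p_{10}+\eta)/\beta$. Dividing by $p_{01}$ and by $p_{10}/\beta$ gives the two bounds. The last statement follows from $\Gamma\le\beta$.

\medskip
(ii) Fix $0<\epsilon'<\epsilon$ and an integer $n$. Let the untreated hazard equal $\lambda$ at times $j(W+1)$, $1\le j\le n$, and zero otherwise, where $(1-\beta\lambda)^n=1-\epsilon'$. Then $\eta=0$ and $R_1=\epsilon'$. As $n\to\infty$, $R_0\to1-(1-\epsilon')^{1/\beta}$, so $\beta R_0/R_1\to\Gamma(\beta,\epsilon')$.

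First let treatment occur once every $W+1$ periods, with a uniformly random phase. All times at risk then share the treatment of the case time. Thus $p_{10}$ and $p_{01}$ are proportional to $R_1$ and $R_0$, and $\tau=R_1/(\beta R_0)$.

Next let treatment alternate between runs of $n(W+1)$ ones and $n(W+1)$ zeros, with a uniformly random phase. If $k$ is a time at risk and $A_k\ne A_{k-c_l}$, all earlier times at risk lie in the run containing $k-c_l$. Thus $p_{10}$ and $p_{01}$ are proportional to $\beta R_0$ and $R_1/\beta$, and $\tau=\beta R_0/R_1$.

Both treatment processes are stationary. Letting $n\to\infty$ and then $\epsilon'\uparrow\epsilon$ gives the two endpoints. To obtain $0<\pi_t<1$, flip each treatment independently with a small probability. This changes $\tau$ arbitrarily little, since $\tau$ depends continuously on the law of finitely many treatments.

\medskip
(iii) Given $Z$, treatments are independent with a common probability $\pi$. Put $\mu=1-\pi+\beta\pi$, $h_k=\mu\lambda_k^0$ and $q=\beta\pi/\mu$. For $s<k$ let $\Pi_{sk}=\prod_{j<k,\,j\ne s}(1-h_j)$. Then
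\begin{align*}
P(K=k,A_k=1,A_s=0\mid Z)&=\beta\pi(1-\pi)\lambda_k^0(1-\lambda_s^0)\Pi_{sk},\\
P(K=k,A_k=0,A_s=1\mid Z)&=\pi(1-\pi)\lambda_k^0(1-\beta\lambda_s^0)\Pi_{sk}.
\end{align*}
The first line minus $\beta$ times the second is $(\beta-1)q(1-q)h_sh_k\Pi_{sk}$. Therefore $p_{10}-\beta p_{01}=(\beta-1)\kappa$, where
\[
\kappa=\frac1{mP(K\le T)}E\Big[q(1-q)\sum_{k>W}\sum_lh_{k-c_l}h_k\Pi_{k-c_l,k}\Big]\ge0.
\]
This rearranges to the stated identity. The pairs $(k-c_l,k)$ are distinct, so by (\ref{tele}) the double sum is at most $R(Z)^2\le\epsilon R(Z)$. Hence $\kappa\le(\epsilon/m)E\{q(1-q)\mid K\le T\}$. Since $E(q\mid K\le T)=\bar q$, Jensen's inequality completes the proof. \qed

\section*{Appendix 2: Proof of Theorem 2}

For a function $G$ of finitely many treatments, let $I_t(G)$ be the largest change in $G$ caused by changing $a_t$ alone, and let $I(G)=\sum_tI_t(G)$. Then $\sup G-\inf G\le I(G)$. The first lemma describes the treatment history of a case as seen from the time of the outcome.

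\begin{lemma}
Assume (\ref{stat}) and (\ref{bdd}). There are functions $g_z$ with $0\le g_z\le BR(z)$ such that, for every bounded $F$,
\begin{equation}\label{density}
E[F(V,A^{[K]})\one_{\cE}\mid Z]=E_V[F(V,A^{[0]})g_Z(A^{[0]})].
\end{equation}
Consequently, for $F\ge0$,
\begin{equation}\label{dom}
E[F(V,A^{[K]})\mid\cE]\le\frac B{1-\eta}\,E\big[E_VF(V,A^{[0]})\mid K\le T\big].
\end{equation}
Under (\ref{const}) and (\ref{risk}), $g_z(a)=\beta^{a_0}G_z(a)$, where $G_z$ depends only on $a_{-1},\dots,a_{-T}$ and
\begin{equation}\label{infl}
I(G_z)\le b(b-1)\epsilon R(z).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{model}) and stationarity, (\ref{density}) holds with
\[
g_z(a)=\sum_{k=W+1}^T\lambda_k(z,a)\prod_{s<k}\{1-\lambda_s(z,a^{[s-k]})\}.
\]
Put $\ell_k=\inf_a\lambda_k(z,a)$. By (\ref{bdd}) and (\ref{tele}), $g_z\le B\{1-\prod_k(1-\ell_k)\}\le BR(z)$. Since $P(\cE)=(1-\eta)ER(Z)$, (\ref{dom}) follows.

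Under (\ref{const}), $G_z(a)=\sum_{k>W}\lambda_k^0\prod_{s<k}(1-\beta^{a_{s-k}}\lambda_s^0)$. In the $k$th term, the coordinate $a_{s-k}$ enters only the factor with index $s$. Changing it alters the term by at most $b\ell_k(b-1)\ell_s\prod_{j<k,\,j\ne s}(1-\ell_j)$. Summing over $s<k$ and using (\ref{tele}) gives $I(G_z)\le b(b-1)R(z)^2$. Finally, $R(z)\le\epsilon$.
\end{proof}

Let $\phi_t^*=w(\pi_t)(A_t-\pi_t)$ be the residual based on the true propensity score.

\begin{lemma}
For any stationary law $P_v$ and any $y>0$,
\begin{equation}\label{few}
P_v(N_0<y)\le2^d(y+1)/m.
\end{equation}
Moreover, $E_v|\phi_0-\phi_0^*|\le C_w\{\gamma_d(v)^{1/2}+2^{-d}+4^dm^{-1/2}\}$.
\end{lemma}

\begin{proof}
If $t$ is the $j$th occurrence of its pattern among the times $0,\dots,m$, then $N_t\ge j-1$. So at most $2^d(y+1)$ of these times have $N_t<y$, and stationarity gives (\ref{few}).

Put $r=4^{-d}m$, $\xi_s=|\pi_s-P_v(A_s=1\mid X_s)|$ and
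\[
S_{x,t}=\sum_{s=t-m}^{t-1}\one\{X_s=x\}(A_s-\pi_s).
\]
The summands are martingale differences, so $\sum_xE_vS_{x,t}^2\le m/4$. Hence
\begin{equation}\label{mart}
E_v|S_{X_t,t}|\le\sqrt m/2.
\end{equation}
On $\{N_0\ge r\}$ we have
\[
|\hat\pi_0-\pi_0|\le|S_{X_0,0}|/r+\xi_0+\xi^*,
\]
where $\xi^*$ is the supremum over $n\ge1$ of the average of $\xi_s$ over the $n$ latest times $s<0$ with $X_s=X_0$.

Consider the map that moves the time origin to the latest such time. On each set $\{X_0=x\}$ it is the first return map of the backward shift. It is therefore defined almost surely and preserves $P_v$. The maximal ergodic inequality gives $P_v(\xi^*>y)\le\gamma_d(v)/y$. Since $\xi^*\le1$, it follows that $E_v\xi^*\le2\gamma_d(v)^{1/2}$.

The functions $p\mapsto w(p)(i-p)$, $i=0,1$, are bounded and Lipschitz, and $u_0=1$ when $N_0\ge r$. Thus
\[
|e_0-\phi_0^*|\le C_w\big(\one\{N_0<r\}+\one\{N_0\ge r\}|\hat\pi_0-\pi_0|\big).
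\]
By (\ref{few}) and (\ref{mart}), $E_v|e_0-\phi_0^*|$ satisfies the stated bound. Finally,
\[
E_v|\phi_0-\phi_0^*|\le2E_v|e_0-\phi_0^*|+E_v\Big|\frac1m\sum_{j=1}^m\phi_{-j}^*\Big|.
\]
The last term is at most $C_wm^{-1/2}$, because the $\phi_t^*$ are bounded martingale differences.
\end{proof}

We now prove the theorem.

\medskip
(i) Conditioning on $Z$ and the treatments before $k$ gives
\[
E[\one\{K=k\}A_k\phi_k^*]=E[\one\{K\ge k\}\pi_k\lambda_k^1w(\pi_k)(1-\pi_k)].
\]
So $D_1=E(A_K\phi_K^*\mid\cE)$. Likewise $D_0=-E\{(1-A_K)\phi_K^*\mid\cE\}$. Hence $|\tilde D_i-D_i|\le E(|\phi_K-\phi_K^*|\mid\cE)$. Apply (\ref{dom}) and Lemma 2.

\medskip
(ii) Both $1-\eta$ and $P(K\le T)$ are at least $P(\cE)$. Dominated convergence gives $E\gamma_d(V)^{1/2}\to0$, so $\Delta/(1-\eta)\to0$. Since $|\phi_K|\le2\max w$, the variance of $\hat D_i$ is $O(1/H)$. Thus $\hat D_i-D_i\to0$ in probability. By (\ref{bdd}), $\rho_w\le B$ and $D_0\ge J\min w/B$. So $\hat\rho-\rho_w\to0$ in probability.

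For the parenthetical claim, (\ref{density}) gives
\[
P\{\pi_K(1-\pi_K)<y\mid\cE\}\le B\,P\{\pi_0(1-\pi_0)<y\}/P(\cE).
\]
If $0<\pi_0<1$ almost surely, a fixed small $y$ makes this at most $1/2$ along the whole sequence. Then $J\ge y/2$.

\medskip
(iii) By Lemma 1,
\begin{equation}\label{bias}
\tilde D_1/\beta-\tilde D_0=E(\beta^{-A_K}\phi_K\mid\cE)=E\{E_V(G_Z\phi_0)\}/P(\cE).
\end{equation}
Stationarity gives $E_v\phi_0=0$, and $\phi_0^*$ is orthogonal to every bounded function of past treatments. Therefore
\[
|E_v(G_z\phi_0)|=|E_v\{(G_z-\inf G_z)(\phi_0-\phi_0^*)\}|\le I(G_z)\,E_v|\phi_0-\phi_0^*|.
\]
Apply (\ref{infl}) and Lemma 2, and use $\beta\le b$. \qed

\medskip
\textbf{Remark 1}: Suppose that $P_v$ is invariant only under shifts by multiples of a fixed, known period $L$. Theorem 2(ii) remains true if $t\bmod L$ is added to the pattern $X_t$. To see this, split the sum defining $g_z$ according to $k\bmod L$. Each part is at most $BR(z)$. So the upper bounds drawn from Lemma 1 hold with an extra factor $L$, if $P_v$ is replaced by the law of the phase-labelled path seen from a uniformly random phase. That law is stationary, and the proof of Lemma 2 applies to it with $L2^d$ patterns.

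\section*{Appendix 3: Proof of Theorem 3}

\subsection*{An inequality for Markov chains}

Changing one treatment can alter the later path for a very long time. The next lemma shows that this happens only at transitions that are correspondingly rare. Perturbation bounds depending only on the number of states are familiar for stationary distributions (O'Cinneide, 1993). Our passage from a generating function to its coefficients is in the spirit of Boyd and Doyle (1987). We use four published results.
\begin{itemize}
\item[(a)] Every eigenvalue $\mu$ of an $n\times n$ stochastic matrix, $n\ge2$, satisfies $|\operatorname{Im}\mu|\le\cot(\pi/n)(1-\operatorname{Re}\mu)$ (Dmitriev and Dynkin, 1946; Kellogg and Stephens, 1978). In particular $|\operatorname{Im}\mu|\le n(1-\operatorname{Re}\mu)$.
\item[(b)] If $f$ is a ratio of polynomials of degree at most $n$ with no pole on the unit circle, then $\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta\le2\pi n\max_{|z|=1}|f(z)|$ (Spijker, 1991).
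\item[(c)] If $f(z)=\sum_tf_tz^t$ is analytic on the closed unit disc, then $\sum_{t\ge1}|f_t|\le\frac12\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta$ (Hardy's inequality; Duren, 1970).
\item[(d)] Two copies of a finite Markov chain with given initial states can be coupled so that, at every time, the probability that they differ equals the total variation distance between their laws (Griffeath, 1975).
\end{itemize}
Below, $C_n$ and $C_d$ denote constants depending only on their subscripts. Their values may change from line to line.

\begin{lemma}
Let $Q$ be an $n\times n$ stochastic matrix and $\sigma$ any stationary distribution of $Q$. For all states $x,y,y'$,
\[
\sigma(x)Q(x,y)Q(x,y')\sum_{t\ge0}\|Q^t(y,\cdot)-Q^t(y',\cdot)\|_1\le C_n.
\]
\end{lemma}

\begin{proof}
We may assume $y\ne y'$ and $\sigma(x)>0$. Put $L=(8n)!$ and $M=Q^L$.

\emph{Step 1: the spectrum of $M$.} Let $\mu\ne0$ be an eigenvalue of $Q$. By the pigeonhole principle, there is $j\in\{1,\dots,8n\}$ such that $\mu^j$ has an argument $\theta$ with $|\theta|\le\pi/(4n)$. Then $\tan(|\theta|/2)\le1/(2n)$. Applying (a) to $Q^j$,
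\[
1-\operatorname{Re}\mu^j=1-|\mu|^j+|\operatorname{Im}\mu^j|\tan(|\theta|/2)\le1-|\mu|^j+\tfrac12(1-\operatorname{Re}\mu^j).
\]
Using (a) again, $|1-\mu^j|\le2(n+1)(1-|\mu|^j)$. Since $j$ divides $L$, we have $|1-\mu^L|\le L|1-\mu^j|$. Thus the eigenvalues $\mu_1,\dots,\mu_n$ of $M$ satisfy
\begin{equation}\label{stolz}
|1-\mu_i|\le C_n(1-|\mu_i|).
\end{equation}

\emph{Step 2: a bound on $[0,1)$.} Define the signed measure
\[
\nu=\sigma(x)Q(x,y)Q(x,y')\{Q^{L-1}(y,\cdot)-Q^{L-1}(y',\cdot)\}.
\]
It has total mass zero, and $|\nu(j)|\le\sigma(x)M(x,j)$ for all $j$. Fix a state $k$ and put $f(z)=\sum_{t\ge0}z^t(\nu M^t)(k)$.

For $0\le z<1$ let $U(j)=\sum_tz^tM^t(j,k)$. Let $\chi\ge0$ be the hitting time of $x$ for the chain $M$, and let $\mathbb E_j$ denote expectation for this chain started at $j$. By the Markov property, $U(j)-U(x)$ is the expected discounted number of visits to $k$ before $\chi$, minus $(1-\mathbb E_jz^\chi)U(x)$. Both terms lie in $[0,\mathbb E_j\chi]$, since $U(x)\le1/(1-z)$. Therefore
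\[
|f(z)|=\Big|\sum_j\nu(j)\{U(j)-U(x)\}\Big|\le\sigma(x)\sum_{j:\,M(x,j)>0}M(x,j)\,\mathbb E_j\chi\le1.
\]
The last inequality holds because the mean return time to $x$ is at most $1/\sigma(x)$, by Kac's formula.

\emph{Step 3: a bound on the disc.} By Cramer's rule, $f(z)=p(z)/\prod_i(1-\mu_iz)$ for a polynomial $p$ of degree less than $n$. Fix a complex $z$ with $|z|<1$, and put $s=|1-z|\in(0,2)$. For real $z'\in[1-s/2,1)$, Step 2 gives $|p(z')|\le\prod_i(s+|1-\mu_i|)$. On polynomials of degree less than $n$, the supremum norms on $[0,1/2]$ and on the unit disc are equivalent. Applying this to $\omega\mapsto p(1-s\omega)$ gives
\[
|p(z)|\le C_n\prod_i(s+|1-\mu_i|).
\]
Also $s\le|1-\mu_iz|+|1-\mu_i|$, and (\ref{stolz}) gives $|1-\mu_i|\le C_n|1-\mu_iz|$. Hence $|f(z)|\le C_n$.

\emph{Step 4: summation.} Being rational and bounded on the open disc, $f$ has no pole on the closed disc. By (b) and (c), the sum of the absolute values of its coefficients is at most $C_n$. Summing over $k$ gives $\sum_t\|\nu M^t\|_1\le C_n$. Finally, $\|Q^t(y,\cdot)-Q^t(y',\cdot)\|_1$ is at most 2 and is nonincreasing in $t$. The quantity in the lemma is therefore at most $2L+L\sum_t\|\nu M^t\|_1$.
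\end{proof}

\subsection*{The upper bounds}

\begin{lemma}
Let $A$ be a stationary Markov chain of order at most $d$, and let $w\equiv1$. If $G$ depends on finitely many of $A_{-1},A_{-2},\dots$, then $|E(G\phi_0)|\le C_dI(G)/m$.
\end{lemma}

\begin{proof}
Let $F$ be any function of finitely many treatments. For $s$ in a finite set, let $\alpha_s$ be a function of the treatments before $s$ with $|\alpha_s|\le1$. We first show that
\begin{equation}\label{cov}
\Big|E\Big[F\sum_s\alpha_s(A_s-\pi_s)\Big]\Big|\le C_dI(F).
\end{equation}
The patterns $X_t$ form a stationary chain on $2^d$ states. Let $Q$ be its transition matrix and $\sigma$ its marginal law. Write $x^0,x^1$ for the successors of pattern $x$ under treatments 0 and 1.

Condition on the treatments before $s$, with $X_s=x$. The conditional mean of $F(A_s-\pi_s)$ is $Q(x,x^0)Q(x,x^1)$ times the difference between the conditional means of $F$ given $A_s=1$ and given $A_s=0$. Couple the two continuations by (d). Since $A_t$ is a coordinate of $X_{t+1}$, this difference is in absolute value at most
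\[
\sum_{t\ge s}I_t(F)\,\|Q^{t-s}(x^1,\cdot)-Q^{t-s}(x^0,\cdot)\|_1.
\]
Average over $x$ with weights $\sigma(x)$, sum over $s$, and apply Lemma 3 to each $x$. This proves (\ref{cov}).

Since $E\phi_0=0$, we may subtract a constant from $G$ so that $\sup|G|\le I(G)$. Let $N_{x,t}=\sum_{s=t-m}^{t-1}\one\{X_s=x\}$. Matched times have the same propensity score, so
\begin{equation}\label{decomp}
e_t=u_t(A_t-\pi_t)-\frac1m\sum_xF_{x,t}S_{x,t},\qquad F_{x,t}=\frac{\one\{X_t=x\}}{\max(N_{x,t}/m,\,4^{-d})}.
\end{equation}
We have $0\le F_{x,t}\le4^d$ and $I(N_{x,t}/m)\le d$. Hence $I(F_{x,t})\le d4^d+d16^d$, and $I(GF_{x,t})\le C_dI(G)$. By (\ref{cov}), the second term of (\ref{decomp}) contributes at most $C_dI(G)/m$ in absolute value to $E(Ge_t)$, for every $t$.

The first terms of (\ref{decomp}) contribute to $E(G\phi_0)$ the amount
\[
E[Gu_0(A_0-\pi_0)]-\frac1mE\Big[G\sum_{j=1}^mu_{-j}(A_{-j}-\pi_{-j})\Big].
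\]
Each $u_t$ depends only on treatments before $t$. So the first expectation is zero, and (\ref{cov}) bounds the second by $C_dI(G)$.
\end{proof}

\emph{Upper bound in (i).} By (\ref{bias}), Lemma 4, (\ref{infl}) and $\eta\le1/2$,
\begin{equation}\label{rate}
|\tilde D_1-\beta\tilde D_0|\le C_d\,b^2(b-1)\,\epsilon/m.
\end{equation}
We next bound $\tilde D_0$ below. From (\ref{decomp}), (\ref{mart}) and the orthogonality of martingale differences, $E_v|\phi_0-u_0(A_0-\pi_0)|\le C_dm^{-1/2}$. By (\ref{dom}) and then (\ref{bdd}),
\begin{align*}
\tilde D_0&\ge E\{(1-A_K)u_K\pi_K\mid\cE\}-2BC_dm^{-1/2}\\
&\ge B^{-1}E\{u_K\pi_K(1-\pi_K)\mid\cE\}-2BC_dm^{-1/2}.
\end{align*}
Put $y=\iota/(2B)$ and suppose $2^d/m\le y$. By (\ref{dom}) and (\ref{few}), $P(u_K<y\mid\cE)\le2B(y+2^d/m)\le2\iota$. Since $J\ge\iota$ and $\pi_K(1-\pi_K)\le1/4$, the last expectation in the display is at least $y\iota/2$. Thus for $W\ge W_0$, $\tilde D_0$ exceeds a positive constant depending only on $(B,\iota)$.

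The truncated estimator $\hat\beta$ satisfies
\begin{equation}\label{ratio}
|\hat\beta-\beta|\le2|\hat D_1-\beta\hat D_0|/\tilde D_0+B\,\one\{\hat D_0<\tilde D_0/2\}.
\end{equation}
Since $|\phi_K|\le2$, (\ref{rate}) and Chebyshev's inequality give $E|\hat\beta-\beta|\le C(H^{-1/2}+\epsilon/W)$.

\medskip
\emph{Upper bound in (ii).} For $\epsilon>1/2$, truncation suffices. Let $\epsilon\le1/2$. All survival probabilities lie in $[1-\epsilon,1]$. So both $p_{01}$ and $p_{10}/\beta$ lie in $[(1-\epsilon)\Lambda,\Lambda]$, where
\[
\Lambda=E\Big\{\zeta(V)\sum_{k>W}\lambda_k^0\Big\}\Big/P(K\le T)
\]
and $\zeta$ is as in Appendix 1. Given the past, $A_0$ differs from $A_{-c_l}$ with probability $\pi_0$ or $1-\pi_0$. Hence $2\zeta(v)\ge E_v\{\pi_0(1-\pi_0)\}$, which gives $\Lambda\ge J(1-\eta)/(2B)\ge\iota/(4B)$. Therefore $p_{01}\ge\iota/(8B)$ and $|p_{10}-\beta p_{01}|\le2B\epsilon p_{01}$. Now apply (\ref{ratio}) with the numerator and denominator of $\widehat{IRR}_{MH}$, divided by $m$, in place of $\hat D_1$ and $\hat D_0$.

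\subsection*{The lower bounds}

A \emph{single-risk cohort} has independent treatments with odds $\theta$ and a constant transient effect $\beta'$. Each subject is at risk at just one time, drawn independently of treatment, and has untreated hazard $\lambda'\le\epsilon/B$ at that time. Given $K=k$, the treatments $A_0,\dots,A_k$ are independent, with odds $\theta$ before $k$ and odds $\beta'\theta$ at $k$. Such a cohort belongs to $\cM_d$ if $\beta'\in[1,B]$, $\theta$ is close enough to 1, and $\eta\le1/2$.

Put $\beta=\sqrt B$, and let $c_0\le1/(4B^3)$ be a sufficiently small positive constant depending only on $(B,\iota)$.

\medskip
\emph{The term $H^{-1/2}$.} Take two single-risk cohorts with $\theta=1$, risk at time $W+1$, and effects $\beta$ and $\beta+c_0H^{-1/2}$. Choose their hazards to give equal incidence. Their data differ only in the law of $H$ independent Bernoulli variables, whose success probabilities differ by at most $c_0H^{-1/2}$ and are bounded away from 0 and 1. For small $c_0$ the total variation distance is at most $1/2$. Le Cam's two-point bound gives an error of at least $cH^{-1/2}$.

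\medskip
\emph{The term $\epsilon/W$ in (i).} Let treatments be fair coin flips and let the effect be $\beta$. Let the untreated hazard be $\lambda=c_0\epsilon/(W+1)$ at times $0,\dots,W$, $\epsilon/(2B^2)$ at time $W+1$, and zero afterwards. The risk along any path is at most $\epsilon/B$. Also
\[
P(K\le W)\le Bc_0\epsilon\le\epsilon/(4B^2)\le P(\cE),
\]
so this cohort belongs to $\cM_d$. Given $K=k$, its treatments $A_0,\dots,A_k$ are independent. Their odds are $\theta=(1-\beta\lambda)/(1-\lambda)$ before $k$ and $\beta$ at $k$.

Now take the single-risk cohort with this $\theta$ and with $\beta'=\beta/\theta$. Draw its time at risk from the first cohort's law of $K$ given $K\le T$. Choose $\lambda'$ to match $P(K\le T)$. Since $\beta'>1$, we have $\lambda'\le P(K\le T)\le\epsilon/B$. For small $c_0$ this cohort is also in $\cM_d$. The two cohorts have the same incidence at every time and the same law of $(K,A_0,\dots,A_K)$ among cases. But
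\[
\beta'-\beta=\frac{\beta(\beta-1)\lambda}{1-\beta\lambda}\ge\frac{\beta(\beta-1)c_0\epsilon}{W+1}.
\]
Every estimator has expected error at least half this amount in one of the two cohorts.

\medskip
\emph{The term $\epsilon$ in (ii).} Choose $\delta\in(0,1/2)$ with $\delta(1-\delta)=\iota$. Let treatments in different residue classes modulo $W+1$ be independent. Within each class, let them form a stationary two-state chain that switches with probability $\delta$. Let the effect be $\beta$, and let the untreated hazard be $\lambda=c_0\epsilon$ at time 0, $\epsilon/(2B^2)$ at time $W+1$, and zero otherwise. As above, this cohort belongs to $\cM$.

Among eligible cases, $A_1,\dots,A_W$ are fair coin flips. Independently of them, $A_{W+1}$ has odds
\[
\beta'=\beta\,\frac{(1-\delta)(1-\beta\lambda)+\delta(1-\lambda)}{\delta(1-\beta\lambda)+(1-\delta)(1-\lambda)}\le\beta-\beta(\beta-1)(1-2\delta)c_0\epsilon.
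\]
For small $c_0$ we have $\beta'\ge1$. The single-risk cohort with $\theta=1$, effect $\beta'$ and risk at time $W+1$ yields the same window data. So every estimator has worst-case error at least $c\epsilon$.

Since the larger of two lower bounds is at least half their sum, the theorem follows. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
\item Boyd, S. and Doyle, J. (1987). Comparison of peak and RMS gains for discrete-time systems. \emph{Systems and Control Letters} 9, 1--6.
\item Denz, R., Saatkamp, F., Meiszl, K. and Timmesfeld, N. (2026). The symmetric pair matching design: a self-controlled method with automatic adjustment for time effects. arXiv:2608.25979.
\item Dmitriev, N. and Dynkin, E. (1946). On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10, 167--184.
\item Duren, P. (1970). \emph{Theory of $H^p$ Spaces}. Academic Press.
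\item Farrington, C. P. (1995). Relative incidence estimation from case series for vaccine safety evaluation. \emph{Biometrics} 51, 228--235.
\item Greenland, S. (1996). Confounding and exposure trends in case-crossover and case-time-control designs. \emph{Epidemiology} 7, 231--239.
\item Griffeath, D. (1975). A maximal coupling for Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 31, 95--106.
\item Kellogg, R. B. and Stephens, A. B. (1978). Complex eigenvalues of a non-negative matrix with a specified graph. \emph{Linear Algebra Appl.} 20, 179--187.
\item Kubota, K., Kelly, T.-L., Sato, T., Pratt, N., Roughead, E. and Yamaguchi, T. (2021). A novel weighting method to remove bias from within-subject exposure dependency in case-crossover studies. \emph{BMC Med. Res. Methodol.} 21, 214.
\item Lumley, T. and Levy, D. (2000). Bias in the case-crossover design: implications for studies of air pollution. \emph{Environmetrics} 11, 689--704.
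\item Maclure, M. (1991). The case-crossover design: a method for studying transient effects on the risk of acute events. \emph{Am. J. Epidemiol.} 133, 144--153.
\item Mittleman, M. A., Maclure, M. and Robins, J. M. (1995). Control sampling strategies for case-crossover studies: an assessment of relative efficiency. \emph{Am. J. Epidemiol.} 142, 91--98.
\item Mittleman, M. A. et al. (1993). Triggering of acute myocardial infarction by heavy physical exertion. \emph{N. Engl. J. Med.} 329, 1677--1683.
\item Morvai, G., Yakowitz, S. and Algoet, P. (1997). Weakly convergent nonparametric forecasting of stationary time series. \emph{IEEE Trans. Inform. Theory} 43, 483--498.
\item O'Cinneide, C. A. (1993). Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.} 65, 109--120.
\item Ornstein, D. (1978). Guessing the next output of a stationary process. \emph{Israel J. Math.} 30, 292--296.
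\item Robins, J. M., Mark, S. D. and Newey, W. K. (1992). Estimating exposure effects by modelling the expectation of exposure conditional on confounders. \emph{Biometrics} 48, 479--495.
\item Shahn, Z., Hern\'an, M. A. and Robins, J. M. (2023). A formal causal interpretation of the case-crossover design. \emph{Biometrics} 79, 1330--1343. Our numbering follows arXiv:2005.00221.
\item Spijker, M. N. (1991). On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem. \emph{BIT} 31, 551--555.
\item Suissa, S. (1995). The case-time-control design. \emph{Epidemiology} 6, 248--253.
\item Vines, S. K. and Farrington, C. P. (2001). Within-subject exposure dependency in case-crossover studies. \emph{Stat. Med.} 20, 3039--3049.
\end{list}

\end{document}
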